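\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title[Almost Existence of Leafwise Intersections]{Almost Existence of Leafwise Intersections from the Adiabatic Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Historical Context}

The subject of this paper is Moser's problem on leafwise intersections. An autonomous Hamiltonian system is disturbed for a finite time and is then left alone. Does some solution of prescribed energy end up on the trajectory it started from? When the disturbance is small in Hofer's norm, the answer is known to be yes on energy levels of restricted contact type, and no on certain other levels. We show that the answer is yes on \emph{almost every} level; see Theorem \ref{main}. This holds in all dimensions and needs no geometric condition on the levels.

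Our starting point is the proof by Fish and Hofer \cite{FH} of the almost existence theorem for periodic orbits. They force a holomorphic curve to cross an interval of energy levels ever more slowly. The co-area formula and Fatou's lemma then turn a bound on the area of the curve into a bound on its length on almost every level. We impose the same slowness on a Rabinowitz--Floer equation in which the energy level is itself an unknown.

\subsection{Moser's Problem}

Let $(W,\Omega)$ be a $2n$-dimensional symplectic manifold without boundary, and let $H\colon W\to\R$ be smooth and proper. We write $Y_s=H^{-1}(s)$, define $X_H$ by $i_{X_H}\Omega=-dH$, and denote its flow by $\psi^\eta$. A Hamiltonian diffeomorphism $\varphi$ will always be the time-one map of a compactly supported function $F\colon[0,1]\times W\to\R$. Its Hofer norm $\|\varphi\|$ is the infimum, over all such $F$, of
\[
\|F\|=\int_0^1(\max F_t-\min F_t)\,dt .
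\]

\begin{definition}[leafwise intersections and returns]\hfill\\
A point $y\in Y_s$ is a leafwise intersection of $\varphi$ if $\varphi(y)$ lies on the $X_H$-trajectory through $y$. A return on $Y_s$ is a pair $(x,\eta)\in Y_s\times\R$ with
\[
\varphi(\psi^\eta(x))=x .
\]
We call $\eta$ the time of the return. We let $T(s)\in[0,\infty]$ be the infimum of $|\eta|$ over all returns on $Y_s$.
\end{definition}

The leafwise intersections are exactly the points $\psi^\eta(x)$, where $(x,\eta)$ is a return. Two different returns give the same point only if that point lies on a closed orbit.

Moser \cite{Mo} and Banyaga \cite{Ba} found leafwise intersections when $\varphi$ is $C^1$-close to the identity. Ekeland and Hofer \cite{EH} and Hofer \cite{Ho} replaced this by a bound on the energy of $\varphi$, for hypersurfaces of restricted contact type in $\R^{2n}$. Their theorem was extended by Dragnev \cite{Dr}, Ginzburg \cite{Gi}, G\"urel \cite{Gu}, Albers and Frauenfelder \cite{AF}, and Kang \cite{Ka}, always under some form of the contact condition. In the restricted contact case, Albers and Momin \cite{AM} proved a cup-length estimate. Ziltener treated characteristic foliations which are fibrations \cite{Z1}. He also treated arbitrary closed coisotropic submanifolds, provided the whole isotopy generating $\varphi$ is $C^0$-small \cite{Z2}.

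\subsection{Fragility and Almost Existence}

Smallness in Hofer's norm is not enough on its own. Ginzburg and G\"urel \cite{GG} constructed a smooth sphere in $\R^{2n}$, $n\ge2$, and a sequence $\varphi_k$ with $\|\varphi_k\|\to0$, such that no $\varphi_k$ has a leafwise intersection on that sphere.

The situation resembles that of periodic orbits. A single energy level may carry none, and by recent work this happens for smooth levels even in $\R^4$ \cite{GMPR}. Yet almost every compact level in $\R^{2n}$ carries one, by theorems of Hofer and Zehnder \cite{HZ} and Struwe \cite{St}; see \cite{Sc,FH,Pr} for later developments. The example in \cite{GG} thus leaves the following open.

\begin{question}\label{question}
Fix $H$ and a compact interval of regular values. Does every Hamiltonian diffeomorphism of sufficiently small Hofer norm have a leafwise intersection on almost every level in this interval?
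\end{question}

We know of no earlier answer, even in $\R^4$. The arguments for periodic orbits do not carry over directly. Periods are positive, so minimax values are monotone in the level, and Struwe's argument rests on this monotonicity. The time of a return can have either sign. Fish and Hofer stretch the almost complex structure along the levels of $H$, but $\varphi$ does not preserve these levels.

\subsection{Statement of the Results}

We assume that $W$ has bounded geometry in the sense of Definition \ref{bounded}. This covers closed manifolds, $\R^{2n}$, cotangent bundles, and all completions of compact manifolds with convex boundary. For a closed manifold $Y$, let $\cl(Y)$ be the largest $k$ such that some product of $k$ classes of positive degree in $H^*(Y;\mathbb Z_2)$ is nonzero.

\begin{theorem}[Main Result]\label{main}\hfill\\
Let $(W,\Omega)$ have bounded geometry, let $H\colon W\to\R$ be smooth and proper, and let $I\subset H(W)$ be a compact interval of regular values. Then there is an $\epsilon>0$ such that the following hold for every Hamiltonian diffeomorphism $\varphi$ with $\|\varphi\|<\epsilon$.
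\begin{enumerate}
\item \emph{(almost existence)} For almost every $s\in I$, the level $Y_s$ contains a leafwise intersection of $\varphi$.
\item \emph{(integrable return time)} If $I'\subset I$ is an interval and $\varphi$ has no fixed point in $H^{-1}(I')$, then
\[
\int_{I'}T(s)\,ds\le2\|\varphi\| .
\]
\item \emph{(multiplicity)} If the group $\Omega(\pi_2(W))\subset\R$ is discrete, then for almost every $s\in I$ there are at least $\cl(Y_s)+1$ returns on $Y_s$.
\end{enumerate}
\end{theorem}

Part (1) answers Question \ref{question}, and by \cite{GG} the word ``almost'' cannot be removed.

Part (2) is sharp up to the factor $2$. To see this, take $F=g\circ H$, where $g\ge0$ is a $C^1$-small bump function with a single maximum. Then $T=|g'|$, and the integral of $T$ over the interval where $g'>0$ is $\|F\|$.

Part (3) says that almost every level has either $\cl(Y_s)+1$ leafwise intersections or a leafwise intersection on a closed orbit. This is the alternative known in the restricted contact case.

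In the absence of closed orbits, $\varphi$ need not be small.

\begin{theorem}[large disturbances]\label{large}\hfill\\
Let $(W,\Omega)$ have bounded geometry, with $\Omega(\pi_2(W))=0$. Let $H$ be smooth and proper, and let $\varphi$ be any Hamiltonian diffeomorphism. Then for almost every $s\in H(W)$, the level $Y_s$ contains a leafwise intersection of $\varphi$ or a nonconstant, possibly multiply covered, closed orbit which is contractible in $W$.
\end{theorem}

For levels which $\varphi$ displaces, this is the classical almost existence theorem in aspherical manifolds; compare \cite{Sc}. Theorem \ref{large} shows that it suffices to move each trajectory off itself.

There is also a version for two-point boundary problems. Let $L\subset W$ be a closed Lagrangian submanifold. An \emph{$L$-return} on $Y_s$ is a pair $(x,\eta)\in(L\cap Y_s)\times\R$ with $\varphi(\psi^\eta(x))\in L$.

\begin{theorem}[Lagrangian version]\label{lagrangian}\hfill\\
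Let $W$ and $H$ be as in Theorem \ref{main}, and let $I\subset H(L)$ be a compact interval of regular values of $H|_L$. Then there is an $\epsilon>0$ such that, whenever $\|\varphi\|<\epsilon$, there is an $L$-return on $Y_s$ for almost every $s\in I$. If $\Omega(\pi_2(W,L))$ is discrete, then for almost every $s\in I$ there are at least $\cl(L\cap Y_s)+1$ of them.
\end{theorem}

Besides the idea of Fish and Hofer, the proofs use three known tools. The first is the Rabinowitz action functional of Cieliebak and Frauenfelder \cite{CF}, perturbed as in \cite{AF}. The second is the device of switching on a perturbation over a longer and longer cylinder, which goes back to Gromov \cite{Gr}, Chekanov \cite{Ch} and Oh \cite{Oh}. The third is the cup-length argument of Floer \cite{Fl} and Hofer \cite{Ho2}.

Without a contact condition, the obstacle is that the Lagrange multiplier $\eta$ has no bound. The new step is to let the level move whenever $|\eta|$ is large. This motion uses up action, which bounds $\eta$. If the motion is slow enough, a co-area estimate shows that the level cannot cross a set of positive measure on which there are no long returns. A restoring force then brings it back to its initial value.

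\subsection{Some Further Questions}

Our argument uses that a path in $\R$ must pass through every value between its endpoints. For the fibers of $k\ge2$ commuting Hamiltonians, the level moves in $\R^k$ and can go around a set of positive measure. We do not know whether Theorem \ref{main} holds for such fibers. We also do not know whether the exceptional set of levels can be chosen independently of $\varphi$. Finally, for nondegenerate returns one expects the sum of the Betti numbers in place of $\cl(Y_s)+1$. We do not prove this.

\section{Background and Analytic Framework}\label{framework}

In this section we fix notation, define the equation we study, and prove its basic estimates.

\begin{definition}[bounded geometry]\label{bounded}\hfill\\
We say $(W,\Omega)$ has bounded geometry if it carries a compatible almost complex structure $J$ with the following properties. The metric $\Omega(\cdot,J\cdot)$ is complete and has positive injectivity radius, and its curvature and $J$ are bounded together with all their covariant derivatives.
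\end{definition}

Fix such a $J$. We use Gromov compactness and the two standard facts below; see \cite{MS,Si}.
\begin{enumerate}[(F1)]
\item There are constants $\hbar,C>0$ such that a $J$-holomorphic map $u$ from a disk of radius $r$, with area $E<\hbar$, satisfies $|du(0)|^2\le Cr^{-2}E$. In particular, nonconstant $J$-holomorphic spheres have area at least $\hbar$.
\item Suppose a map from a closed connected Riemann surface meets a compact set $K\subset W$, and its part outside $K$ is $J$-holomorphic with area at most $E$. Then its image lies in a compact set depending only on $K$ and $E$. This follows from the monotonicity lemma.
\end{enumerate}

Let $I\subset H(W)$ be a compact interval of regular values. Choose a bounded open interval $I^+\supset I$ whose closure consists of regular values. Put $h=f\circ H$, where $f$ is smooth and nondecreasing, is the identity near the closure of $I^+$, and has compactly supported derivative. Then $h$ is bounded, $dh$ has compact support, and $h^{-1}(s)=Y_s$ for $s\in I^+$.

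Let $F$ generate $\varphi$, and write $S^1=\R/\mathbb Z$. Reparametrizing time does not change $\|F\|$, so we may assume that $F_t=0$ for $t\notin(\frac12,\frac34)$. Fix a smooth function $\rho\ge0$ on $S^1$, supported in $(\frac14,\frac12)$, with integral one. For a loop $\gamma$ in $W$ and $\lambda\in[0,1]$, put
\begin{align*}
\bar h(\gamma)&=\int_0^1\rho(t)\,h(\gamma(t))\,dt,\\
Q_\lambda(\gamma,\eta,s)&=\int_0^1\big|\dot\gamma-\eta\rho X_h(\gamma)-\lambda X_{F_t}(\gamma)\big|^2dt+\big(\bar h(\gamma)-s\big)^2 .
\end{align*}

\begin{lemma}[approximate returns]\label{approx}\hfill
\begin{enumerate}[(i)]
\item We have $|h(\gamma(0))-s|\le(1+\|dh\|_\infty)\,Q_\lambda(\gamma,\eta,s)^{1/2}$.
\item Suppose $(\eta_j,s_j)\to(\eta,s)\in\R\times I$ and $Q_\lambda(\gamma_j,\eta_j,s_j)\to0$. Then a subsequence of $\gamma_j$ converges in $W^{1,2}$ to a loop $\gamma$ with $Q_\lambda(\gamma,\eta,s)=0$.
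\item Let $s\in I$. The map $(\gamma,\eta)\mapsto(\gamma(0),\eta)$ identifies the zeros of $Q_1(\cdot,\cdot,s)$ with the returns on $Y_s$. It identifies the zeros of $Q_0(\cdot,\cdot,s)$ with the pairs $(x,\eta)\in Y_s\times\R$ for which $\psi^\eta(x)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,\frac12]$ we have $F_t=0$. Since $dh(X_h)=0$, on this interval
\[
\Big|\frac{d}{dt}h(\gamma)\Big|\le\|dh\|_\infty\,|\dot\gamma-\eta\rho X_h(\gamma)| .
\]
As $\rho$ is supported there, (i) follows.

In (ii), the points $\gamma_j(0)$ stay in a compact set by (i), and $\dot\gamma_j$ is bounded in $L^2$. A subsequence therefore converges uniformly. The vector fields along $\gamma_j$ then converge uniformly, so $\dot\gamma_j$ converges in $L^2$.

For (iii), a zero of $Q_\lambda$ starts on $Y_s$ by (i). Near $Y_s$ we have $h=H$, so $\gamma(\frac12)=\psi^\eta(\gamma(0))$. From then on $\gamma$ follows the flow of $\lambda F$. The converse is clear.
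\end{proof}

The constant in (i) does not depend on $\eta$. Next we prescribe how the level moves. Fix $s_0\in I$ and a threshold $\ell\ge0$.

\begin{definition}[driving field]\hfill\\
Choose a smooth function $\chi\colon\R\to[-1,1]$ which vanishes to infinite order on $[-\ell,\ell]$, has the sign of $\eta$ for $|\eta|>\ell$, and equals $\pm1$ for $\pm\eta\ge\ell+1$. Choose a smooth function $\vartheta\ge0$ which is positive exactly on $(-\ell,\ell)$. The driving field is
\[
v(\eta,s)=\chi(\eta)-\vartheta(\eta)(s-s_0).
\]
\end{definition}

Thus $v$ pushes the level in the direction of $\eta$ when $|\eta|>\ell$, and pulls it towards $s_0$ when $|\eta|<\ell$. In particular,
\begin{equation}\label{zeros}
v(\eta,s)=0\ \text{ and }\ |\eta|\ne\ell\qquad\Longrightarrow\qquad|\eta|<\ell\ \text{ and }\ s=s_0 .
\end{equation}

Fix a smooth nondecreasing function $\beta$ which vanishes exactly on $(-\infty,0]$ and equals one on $[1,\infty)$. For $R\ge0$ and $S\ge1$ put
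\[
\beta_R(\tau)=\beta(\tau)\beta(R-\tau),\qquad\kappa(\tau)=\beta(\tau+S+1)\beta(R+1-\tau).
\]
Then $\beta_0\equiv0$, $\beta_R=1$ on $[1,R-1]$, and $\kappa=1$ on $[-S,R]$. We view $S^2$ as the cylinder $\R\times S^1$, with coordinates $(\tau,t)$, together with two poles.

\begin{definition}[driven trajectories]\hfill\\
Let $N\ge1$. A driven trajectory consists of a smooth null-homotopic map $u\colon S^2\to W$ and smooth functions $\eta,\sigma\colon\R\to\R$ such that
\begin{equation}\label{system}
\begin{aligned}
&\partial_\tau u+J\big(\partial_tu-\eta\rho X_h(u)-\beta_RX_{F_t}(u)\big)=0,\\
&\eta'=\kappa\,\big(\sigma-\bar h(u_\tau)\big),&&\eta(\pm\infty)=0,\\
&\sigma'=N^{-1}\kappa\,v(\eta,\sigma),&&\sigma(-\infty)=s_0 .
\end{aligned}
\end{equation}
Here $u_\tau=u(\tau,\cdot)$. For fixed $N$ and $S$, we denote the space of driven trajectories by $\mathcal M_R$.
\end{definition}

Both $\eta$ and $\beta_R$ have compact support, so $u$ is $J$-holomorphic near the poles. The adiabatic parameter $N$ stretches the direction transverse to the levels, as the degenerating almost complex structures do in \cite{FH}.

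To a driven trajectory we associate the functions
\begin{align*}
\mathcal L(\tau)&=-\int_{(-\infty,\tau]\times S^1}u^*\Omega+\beta_R\int_0^1F_t(u_\tau)\,dt+\eta\big(\bar h(u_\tau)-\sigma\big)+\ell\,|\sigma-s_0|,\\
D(\tau)&=\int_0^1|\partial_\tau u|^2dt+\kappa\,\big(\bar h(u_\tau)-\sigma\big)^2+\big||\eta|-\ell\big|\,|\sigma'| .
\end{align*}
We call $D$ the \emph{dissipation}. By \eqref{system},
\begin{equation}\label{DQ}
D=Q_{\beta_R}(u_\tau,\eta,\sigma)+N^{-1}\big||\eta|-\ell\big|\,|v(\eta,\sigma)|\qquad\text{on }[-S,R].
\end{equation}

\begin{lemma}[energy inequality]\label{energy}\hfill\\
Every driven trajectory satisfies
\begin{equation}\label{lyapunov}
\mathcal L'\le-D+\beta_R'\int_0^1F_t(u_\tau)\,dt
\end{equation}
almost everywhere. Moreover $\int_\R D\,d\tau\le\|F\|$, and if $R\ge2$ then $\mathcal L(1)-\mathcal L(R-1)\le\|F\|$.
\end{lemma}

\begin{proof}
The first equation in \eqref{system} gives
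\[
\Omega(\partial_\tau u,\partial_tu)=|\partial_\tau u|^2+(\eta\rho\,dh+\beta_R\,dF_t)(\partial_\tau u).
\]
Using the second equation as well, we find that the locally Lipschitz function $\mathcal L$ satisfies
\[
\mathcal L'=-\int_0^1|\partial_\tau u|^2dt-\kappa(\bar h-\sigma)^2-\big(\eta\sigma'-\ell|\sigma-s_0|'\big)+\beta_R'\int_0^1F_t(u_\tau)\,dt .
\]
If $|\eta|\ge\ell$, then $\eta\sigma'=|\eta||\sigma'|$ and $|\sigma-s_0|'\le|\sigma'|$. If $|\eta|<\ell$, then $|\sigma-s_0|'=-|\sigma'|$ and $\eta\sigma'\ge-|\eta||\sigma'|$. In both cases
\[
\eta\sigma'-\ell|\sigma-s_0|'\ge\big||\eta|-\ell\big||\sigma'|,
\]
which proves \eqref{lyapunov}.

We have $\mathcal L(-\infty)=0$. Since $u$ is null-homotopic, $\mathcal L(+\infty)=\ell|\sigma(+\infty)-s_0|\ge0$. The positive and negative parts of $\beta_R'$ have equal integrals, each at most one. Integrating \eqref{lyapunov} over $\R$ therefore gives $\int D\le\|F\|$. For $R\ge2$, integrating over $(-\infty,1]$ and over $[R-1,\infty)$ gives $\mathcal L(1)\le\int\max F_t\,dt$ and $\mathcal L(R-1)\ge\int\min F_t\,dt$.
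\end{proof}

\begin{lemma}[small dissipation keeps the base point in the collar]\label{collar}\hfill\\
There is an $\epsilon_0\in(0,\hbar)$, depending only on $W$, $J$, $h$, $I$ and $I^+$, with the following property. Suppose a driven trajectory has $\sigma(\R)\subset I$. If $\tau\in[-S,R]$ and $\int_{\tau-1}^{\tau+1}D<\epsilon_0$, then $u(\tau,0)\in H^{-1}(I^+)$.
\end{lemma}

\begin{proof}
The map $u$ is $J$-holomorphic on the strip $|t|\le\frac14$. By (F1), we have $|du(\tau',0)|\le C'\epsilon_0^{1/2}$ whenever $|\tau'-\tau|\le\frac12$. The set of such $\tau'$ in $[-S,R]$ has length at least $\frac12$, so one of them satisfies $D(\tau')\le2\epsilon_0$. By \eqref{DQ} and Lemma \ref{approx}(i),
\[
|h(u(\tau,0))-\sigma(\tau')|\le C''\epsilon_0^{1/2}.
\]
Choose $\epsilon_0$ so that the right-hand side is less than the distance from $I$ to $\R\setminus I^+$.
\end{proof}

Write $Y=Y_{s_0}$, and fix a retraction $\pi\colon H^{-1}(I^+)\to Y$. The next result supplies driven trajectories once compactness is known.

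\begin{proposition}[continuation]\label{continuation}\hfill\\
Fix $N$, $S$ and $R_0>0$. Suppose that $\bigcup_{0\le R\le R_0}\{R\}\times\mathcal M_R$ is compact in the $C^\infty$ topology, and that $u(-S,0)\in H^{-1}(I^+)$ for all its elements.
\begin{enumerate}[(i)]
\item The space $\mathcal M_{R_0}$ is not empty.
\item Suppose also that $u([-S,R_0]\times\{0\})\subset H^{-1}(I^+)$ for all elements of $\mathcal M_{R_0}$. Let $k=\cl(Y)$, let $\tau_1,\dots,\tau_k\in[-S,R_0]$, and let $U\subset Y$ be a finite union of disjoint open balls. Then some element of $\mathcal M_{R_0}$ satisfies $\pi(u(\tau_i,0))\notin U$ for all $i$.
\end{enumerate}
\end{proposition}

The proof is a degree argument of a familiar kind, and is given in Appendix \ref{appendix}.

\section{Proofs of the Main Results}

We first prove a statement about the single level $Y_{s_0}$. The theorems of the introduction are deduced from it at the end of the section.

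Keep the notation of Section \ref{framework}, and let $a<s_0<b$ lie in $I$. Let $\mathcal C\subset\R\times[a,b]$ be the set of pairs $(\eta,s)$ such that $Y_s$ has a return of time $\eta$. Let $\mathcal C_0\subset\R\times[a,b]$ be the set of pairs such that $Q_0(\gamma,\eta,s)=0$ for some loop $\gamma$ which is contractible in $W$. Both sets are closed by Lemma \ref{approx}.

\begin{theorem}[localized existence of returns]\label{local}\hfill\\
Assume one of the following, and define $\mathcal D$ accordingly.
\begin{enumerate}[(A)]
\item $\|F\|<\epsilon_0$. In this case $\mathcal D=\mathcal C$.
\item $\Omega(\pi_2(W))=0$, and $\ell$ is smaller than the period of every closed orbit in $H^{-1}([a,b])$. In this case $\mathcal D=\mathcal C\cup\mathcal C_0$.
\end{enumerate}
Put
\[
T_\pm(s)=\inf\{\pm\eta-\ell:(\eta,s)\in\mathcal D,\ \pm\eta\ge\ell\}\in[0,\infty].
\]
Suppose that $\mathcal D$ contains no point with $|\eta|=\ell$, and that
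\begin{equation}\label{barrier}
\int_{s_0}^bT_+(s)\,ds>\|F\|\qquad\text{and}\qquad\int_a^{s_0}T_-(s)\,ds>\|F\| .
\end{equation}
Then $Y_{s_0}$ has a return with $|\eta|<\ell$. If (A) holds and $\Omega(\pi_2(W))$ does not meet $(0,\|F\|]$, then it has at least $\cl(Y_{s_0})+1$ such returns.
\end{theorem}

The hypotheses of Theorem \ref{local} remain in force until its proof is complete. The central step is the following co-area estimate.

\begin{proposition}[adiabatic confinement]\label{confine}\hfill\\
Take $S=1$ in case (A), and any $S\ge1$ in case (B). There is an $N$, independent of $R$ and $S$, for which every driven trajectory satisfies $\sigma(\R)\subset(a,b)$.
\end{proposition}

\begin{proof}
We show that $\sigma$ cannot reach $b$. The argument for $a$ is symmetric.

Since $\mathcal D$ is closed and misses the line $\eta=\ell$, the function $T_+$ is positive and lower semicontinuous. It is thus an increasing limit of positive continuous functions. By \eqref{barrier} and monotone convergence, there is a continuous function $g$ on $[s_0,b]$ with
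\[
0\le g<T_+\qquad\text{and}\qquad\int_{s_0}^bg(s)\,ds>\|F\| .
\]
The compact set
\[
\mathcal K=\{(\eta,s):s_0\le s\le b,\ \ell\le\eta\le\ell+g(s)\}
\]
is disjoint from $\mathcal D$. By Lemma \ref{approx}, there is a $c>0$ such that $Q_1(\gamma,\eta,s)\ge c$ for all $(\eta,s)\in\mathcal K$ and all loops $\gamma$. In case (B) we may assume the same bound for $Q_0$ and all contractible loops. The constant $c$ does not depend on $N$, $R$ or $S$.

Consider a driven trajectory. Its loops $u_\tau$ are contractible. If $(\eta(\tau),\sigma(\tau))\in\mathcal K$, then \eqref{DQ} gives $D(\tau)\ge c$ for $\tau\in[1,R-1]$. In case (B) it also does so for $\tau\in[-S,0]$. The rest of the support of $\kappa$ has length at most $5$. By Lemma \ref{energy},
\begin{equation}\label{time}
\operatorname{measure}\{\tau:\kappa(\tau)>0,\ (\eta(\tau),\sigma(\tau))\in\mathcal K\}\le c^{-1}\|F\|+5 .
\end{equation}

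Suppose that $\sigma$ reaches $b$. Choose $\tau_0<\tau_1$ with $\sigma(\tau_0)=s_0$, $\sigma(\tau_1)=b$, and $s_0<\sigma<b$ in between. Let $P$ be the set of $\tau\in(\tau_0,\tau_1)$ with $\sigma'(\tau)>0$. By the definition of $v$, on $P$ we have $\kappa>0$, $\eta>\ell$, and $\sigma'\le1/N$. Changing variables gives
\[
\int_{s_0}^bg(s)\,ds=\int_{\tau_0}^{\tau_1}g(\sigma)\sigma'\,d\tau\le\int_Pg(\sigma)\sigma'\,d\tau .
\]
At points of $P$ with $(\eta,\sigma)\notin\mathcal K$, we have $g(\sigma)\sigma'\le(\eta-\ell)\sigma'\le D$. The remaining points of $P$ are controlled by \eqref{time}. Hence
\[
\int_{s_0}^bg(s)\,ds\le\|F\|+\frac{\max g}{N}\big(c^{-1}\|F\|+5\big).
\]
For large $N$ this contradicts the choice of $g$.
\end{proof}

Fix such an $N$ from now on, and keep $S=1$ in case (A).

\begin{lemma}[compactness]\label{compact}\hfill\\
The functions $\eta$ are bounded, the maps $u$ take values in a compact set, and all derivatives of $(u,\eta,\sigma)$ in the coordinates $(\tau,t)$ are bounded. These bounds are independent of $R$ and $S$. For fixed $S$ and $R_0$, the space $\bigcup_{0\le R\le R_0}\{R\}\times\mathcal M_R$ is compact.
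\end{lemma}

\begin{proof}
Since $h$ and $\sigma$ are bounded, $|\eta'|\le C_1\kappa$ for a constant $C_1$. Wherever $|\eta|\ge\ell+1$, we have
\[
D\ge|\sigma'|=\kappa/N\ge|\eta'|/(C_1N).
\]
As $\eta(-\infty)=0$, Lemma \ref{energy} gives
\[
|\eta|\le\ell+1+C_1N\|F\| .
\]

Because $\eta$ vanishes at both ends, there is a time at which $\bar h(u_\tau)=\sigma\in I$. So $u$ meets $H^{-1}(I)$. Outside a compact set containing the supports of $dh$ and of all $F_t$, the map $u$ is $J$-holomorphic with area at most $\|F\|$. By (F2), its image lies in a fixed compact set.

The inhomogeneous term in the equation for $u$ is now uniformly bounded. Suppose the gradients of a sequence of solutions were unbounded, either on the cylinder or, for bounded $R$ and $S$, on $S^2$. Rescaling and removal of singularities would give a nonconstant $J$-holomorphic sphere of area at most $\|F\|$. There is no such sphere in case (A), since $\|F\|<\hbar$, and none in case (B). So the gradients are bounded. Elliptic regularity and the two ordinary differential equations bound all higher derivatives, and the Arzel\`a--Ascoli theorem gives compactness.
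\end{proof}

\begin{lemma}[limits lie on the original level]\label{limits}\hfill\\
Let $(u_j,\eta_j,\sigma_j)$ be driven trajectories with parameters $R_j,S_j$, and suppose $D_j(\theta_j)\to0$. Assume either that $\theta_j\in[1,R_j-1]$ for all $j$, and put $\lambda=1$; or that (B) holds and $\theta_j\in[-S_j,0]$ for all $j$, and put $\lambda=0$. Then, along a subsequence,
\[
\big(u_j(\theta_j,\cdot),\eta_j(\theta_j),\sigma_j(\theta_j)\big)\to(\gamma,\eta,s_0),
\]
where the loops converge in $W^{1,2}$, $Q_\lambda(\gamma,\eta,s_0)=0$, and $|\eta|<\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, equation \eqref{DQ} and Lemma \ref{approx}, a subsequence converges to a zero $(\gamma,\eta,s)$ of $Q_\lambda$, with $s\in[a,b]$ and $\gamma$ contractible. Thus $(\eta,s)\in\mathcal D$, and so $|\eta|\ne\ell$. The last term in \eqref{DQ} tends to zero, which forces $v(\eta,s)=0$. Now apply \eqref{zeros}.
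\end{proof}

\begin{lemma}[the evaluation map is defined]\label{evaluation}\hfill\\
In case (A), every driven trajectory satisfies $u([-S,R]\times\{0\})\subset H^{-1}(I^+)$. In case (B), there is an $S$ such that $u(-S,0)\in H^{-1}(I^+)$ for every $R$ and every element of $\mathcal M_R$.
\end{lemma}

\begin{proof}
Case (A) follows from Lemmas \ref{energy} and \ref{collar} and Proposition \ref{confine}.

In case (B), suppose there are counterexamples with $S_j\to\infty$. Choose $\theta_j\in[-S_j/2,0]$ with $D_j(\theta_j)\le2\|F\|/S_j$, and pass to the limit given by Lemma \ref{limits}. Since $|\eta|<\ell$ and $\ell$ is smaller than every period, $\eta=0$ and $\gamma$ is constant. The form $\Omega$ vanishes on spheres, so the area of any disk bounded by $u_j(\theta_j,\cdot)$ tends to zero. Hence $\mathcal L_j(\theta_j)\to0$. On $(-\infty,0]$ we have $\beta_R=0$, so \eqref{lyapunov} gives
\[
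\int_{-\infty}^{\theta_j}D_j\,d\tau\le-\mathcal L_j(\theta_j)\to0 .
\]
For large $j$, Lemma \ref{collar} applies at $\tau=-S_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $S$ as in Lemma \ref{evaluation}. By Lemmas \ref{compact} and \ref{evaluation}, Proposition \ref{continuation} applies for every $R_0$. So $\mathcal M_R\ne\emptyset$ for all $R$. For $R>2$, each element of $\mathcal M_R$ has a time $\theta\in[1,R-1]$ with $D(\theta)\le\|F\|/(R-2)$. Letting $R\to\infty$ in Lemma \ref{limits} gives a return on $Y_{s_0}$ with $|\eta|<\ell$.

For the last assertion we may assume that there are only finitely many such returns $(x,\eta)$. Let $U\subset Y$ be a finite union of disjoint open balls containing all the points $x$. Put $k=\cl(Y)$ and $\tau_i=iR/(k+1)$ for $0\le i\le k+1$. By Proposition \ref{continuation}(ii), for each $R$ there is an element of $\mathcal M_R$ with
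\begin{equation}\label{avoid}
\pi(u(\tau_i,0))\notin U\qquad\text{for }1\le i\le k .
\end{equation}

For $1\le i\le k$, the numbers $D(\tau_i)$ stay away from zero as $R\to\infty$. Otherwise Lemma \ref{limits} would make a subsequence of the points $u(\tau_i,0)$ converge to a point of $U$, contrary to \eqref{avoid}. The functions $D$ are uniformly Lipschitz by Lemma \ref{compact}. So there is a $\delta>0$ such that $\int_{\tau_i-1}^{\tau_i+1}D\ge\delta$ for these $i$ and all large $R$.

For $0\le i\le k$, choose $\theta_i$ in the middle third of $[\tau_i,\tau_{i+1}]$ with $D(\theta_i)\le3(k+1)\|F\|/R$. Along a sequence $R\to\infty$, the trajectories at the times $\theta_i$ converge to returns $(x_i,\eta_i)$ on $Y_{s_0}$ with $|\eta_i|<\ell$. By Lemma \ref{energy},
\begin{equation}\label{gap}
\delta\le\mathcal L(\theta_i)-\mathcal L(\theta_{i'})\le\|F\|\qquad\text{for }i<i' .
\end{equation}

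Suppose that $(x_i,\eta_i)=(x_{i'},\eta_{i'})$ for some $i<i'$. Then the loops $u_{\theta_i}$ and $u_{\theta_{i'}}$ have the same $W^{1,2}$ limit. The two disks which they bound in the definition of $\mathcal L$ can be joined, by an annulus of area $o(1)$, to form a sphere. The other terms of $\mathcal L$ have equal limits at the two times. So the difference in \eqref{gap} is within $o(1)$ of $\Omega(\pi_2(W))$. This group misses $(0,\|F\|]$, so it is discrete and has positive distance from $[\delta,\|F\|]$. The contradiction shows that the $k+1$ returns are distinct.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon=\epsilon_0$. If $\Omega(\pi_2(W))$ is discrete, decrease $\epsilon$ so that this group misses $(0,\epsilon)$. Let $\|\varphi\|<\epsilon$. The function $T$ is lower semicontinuous on $I$, and hence measurable.

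We begin with (2). Suppose $\int_{I'}T>2\|\varphi\|$. Choose $F$ generating $\varphi$ with $\|F\|<\epsilon$ and $2\|F\|<\int_{I'}T$. By monotone convergence, there are $[a,b]\subset I'$ and $m>0$ with
\[
\int_a^b\min(T,m)\,ds>2\|F\| .
\]
Choose $s_0\in(a,b)$ dividing this integral into equal parts, and take $\ell=0$. Returns of time zero are fixed points of $\varphi$, so $\mathcal C$ misses the line $\eta=0$. Since $T_\pm\ge T$, the inequalities \eqref{barrier} hold. Case (A) of Theorem \ref{local} then gives a return with $|\eta|<0$, which is impossible. This proves (2).

For (1), the set of $s\in I$ such that $Y_s$ contains a fixed point of $\varphi$ is closed, and fixed points are leafwise intersections. Its complement in $I$ is a countable union of intervals. On each of them $T$ is finite almost everywhere, by (2).

For (3), fix $F$ generating $\varphi$ with $\|F\|<\epsilon$. For $m\in\mathbb N$, let $B_m$ be the set of $s\in I$ such that every return on $Y_s$ has $|\eta|\le m$. Its complement in $I$ is $\sigma$-compact, so $B_m$ is measurable. Every level with finitely many returns belongs to some $B_m$. By Lebesgue's density theorem, it suffices to treat a point $s_0\in B_m$ which is a density point of $B_m$ and lies in the interior of $I$.

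Take $\ell=m+1$. There is no return with $|\eta|=\ell$ on $Y_{s_0}$. By compactness, there is none on the levels in a small interval $[a,b]$ around $s_0$. The set $B_m$ has positive measure in both $[a,s_0]$ and $[s_0,b]$, and $T_\pm=\infty$ on it. So both integrals in \eqref{barrier} are infinite, and Theorem \ref{local} gives $\cl(Y_{s_0})+1$ returns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Since $H$ is proper, the regular values in $H(W)$ form an open set. By Sard's theorem it suffices to treat a compact interval $I$ of them. Let $B\subset I$ be the set of levels with neither a return nor a nonconstant contractible closed orbit. Its complement in $I$ is $\sigma$-compact.

Suppose $B$ has positive measure, and let $s_0\in B$ be a density point in the interior of $I$. Choose $\ell>0$ smaller than all periods in $H^{-1}(I)$. Then choose $[a,b]$ around $s_0$ so small that its levels have no return with $|\eta|=\ell$. Case (B) of Theorem \ref{local} applies, because $T_\pm=\infty$ on $B\cap[a,b]$. It gives a return on $Y_{s_0}$, contrary to $s_0\in B$.
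\end{proof}

\begin{proof}[Proof of Theorem \ref{lagrangian}]
We repeat case (A) with loops replaced by paths $[0,1]\to W$ with endpoints on $L$. The sphere is replaced by the closed disk, viewed as $\R\times[0,1]$ together with two boundary points. The maps $u$ have boundary on $L$ and are trivial in $\pi_2(W,L)$. The changes are as follows.

Choose $I^+$ so that its closure consists of regular values of $H|_L$. Put $Y=L\cap Y_{s_0}$, and let $\pi$ be a retraction of $L\cap H^{-1}(I^+)$ onto $Y$. Lemma \ref{approx} holds with $L$-returns in place of returns. Lemma \ref{energy} and Proposition \ref{confine} are unchanged.

In Lemma \ref{collar}, the point $(\tau,0)$ is on the boundary and $u$ is holomorphic for $0\le t\le\frac14$. We use (F1) for half-disks with boundary on $L$; see \cite{MS}. After decreasing $\hbar$, nonconstant holomorphic disks with boundary on $L$ also have area at least $\hbar$, so they cannot bubble off in Lemma \ref{compact}. In that lemma the monotonicity argument is applied outside a compact set containing $L$.

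In Appendix \ref{appendix}, the Cauchy--Riemann operator now has index $n$, so the whole system has index $n-1$. At $R=0$ its kernel is $T_yL\cap\ker dh=T_yY$, which has dimension $n-1$. Finally, in the proof of Theorem \ref{local}, two half-disks bounded by nearly the same path join to form a disk with boundary on $L$. So $\Omega(\pi_2(W,L))$ replaces $\Omega(\pi_2(W))$.

This proves case (A) of Theorem \ref{local} for $L$-returns. The proof of Theorem \ref{main} then applies, with $L\cap\varphi^{-1}(L)$ in place of the fixed point set.
\end{proof}

\appendix

\section{Supporting Material}\label{appendix}

It remains to prove the continuation result of Section \ref{framework}.

\begin{proof}[Proof of Proposition \ref{continuation}]
Let $Z=[-S-1,R_0+1]$. Let $\mathcal B$ be the Hilbert manifold of triples $(u,\eta,\sigma)$ in which $u\in W^{2,2}(S^2,W)$ is null-homotopic, $\eta\in W^{1,2}(Z)$ vanishes at both endpoints, and $\sigma\in W^{1,2}(Z)$ equals $s_0$ at the left endpoint. We extend $\eta$ by zero.

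The system \eqref{system} defines a smooth section of a Hilbert bundle over $[0,R_0]\times\mathcal B$, and its zeros are smooth. For fixed $R$, its linearization differs by a compact operator from the direct sum of a Cauchy--Riemann operator on a trivial bundle over $S^2$ and the two operators $d/d\tau$. With the given boundary conditions, these have indices $2n$, $-1$ and $0$. So the linearization is Fredholm of index $2n-1$.

Let $R=0$. Then $\beta_R\equiv0$, and the proof of Lemma \ref{energy} gives $D\equiv0$. Hence $u$ is a constant $y$, and $\sigma=h(y)$ wherever $\kappa>0$. It follows that $\sigma\equiv s_0$, $\eta\equiv0$, and $y\in Y$. Conversely, each $y\in Y$ gives a solution. Thus $\mathcal M_0=Y$.

Let $(\xi,\hat\eta,\hat\sigma)$ lie in the kernel of the linearization at $y$. Since $\partial_\eta v(0,s_0)=0$, the function $\hat\sigma$ solves a homogeneous linear equation with zero initial value. So $\hat\sigma=0$. The other two equations are
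\[
\partial_\tau\xi+J_y\big(\partial_t\xi-\hat\eta\rho X_h(y)\big)=0,\qquad\hat\eta'=-\kappa p,\qquad\text{where }\ p(\tau)=\int_0^1\rho\,dh_y(\xi)\,dt .
\]
The integral of $\xi^*\Omega_y$ over $S^2$ vanishes. Therefore
\[
0=\iint|\partial_\tau\xi|^2\,dt\,d\tau+\int\hat\eta\,p'\,d\tau=\iint|\partial_\tau\xi|^2\,dt\,d\tau+\int\kappa p^2\,d\tau .
\]
So $\xi$ is a constant vector in $\ker dh_y=T_yY$, and $\hat\eta=0$. The dimension of the kernel equals the index, and hence $\mathcal M_0$ is cut out transversely.

The zero set over $[0,R_0]$ is compact. The map $e(u,\eta,\sigma)=\pi(u(-S,0))$ is defined and continuous near it, and is the identity on $\mathcal M_0=Y$. Choose finitely many smooth sections which vanish near $R=0$ and span the cokernels along the zero set. Add a generic small linear combination of them to the original section. By Sard's theorem and the local properness of Fredholm maps, we obtain a compact cobordism from $Y$ to a closed $(2n-1)$-manifold $M$. The cobordism lies in any prescribed neighborhood of the original zero set, and $M$ lies in any prescribed neighborhood of $\mathcal M_{R_0}$.

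It follows that $e_*[M]=[Y]$ with $\mathbb Z_2$ coefficients. In particular $M\ne\emptyset$, which proves (i). By Poincar\'e duality, $e^*\colon H^*(Y;\mathbb Z_2)\to H^*(M;\mathbb Z_2)$ is injective.

For (ii), the maps $e_\tau=\pi(u(\tau,0))$ with $\tau\in[-S,R_0]$ are defined near $\mathcal M_{R_0}$ and are homotopic to $e$ there. If the conclusion fails, the open sets $e_{\tau_i}^{-1}(U)$ cover $\mathcal M_{R_0}$. For a small perturbation they also cover $M$. Choose classes $\alpha_1,\dots,\alpha_k\in H^*(Y;\mathbb Z_2)$ of positive degree with nonzero product. Each $\alpha_i$ vanishes on $U$, so $e^*\alpha_i=e_{\tau_i}^*\alpha_i$ vanishes on $M\cap e_{\tau_i}^{-1}(U)$. Hence $e^*(\alpha_1\cdots\alpha_k)=0$ on $M$. This contradicts injectivity.
\end{proof}

\end{document}
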